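\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{A short proof of the admissibility condition\\ for Steiner 2-designs over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $[n]_q=1+q+\dots+q^{n-1}$ be the number of points of the projective space PG$(\F_q^n)$. A $2$-$(v,k,1)$ design over $\F_q$ is a Steiner 2-design on the $[v]_q$ points of PG$(\F_q^v)$ whose blocks are subspaces with $[k]_q$ points. Buratti, Naki\'c and Wassermann proved that a Steiner 2-design with these parameters, whether or not its blocks are subspaces, must have $v\equiv1$ or $k \pmod{k(k-1)}$.

We prove this theorem in a few lines from one identity and one comparison of sizes. Greatest common divisors, prime factors and cyclotomic polynomials play no role. The same argument gives the known admissibility conditions for cycle and path decompositions over a finite field.
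\end{abstract}

{\small
\noindent{\bf Keywords:} design over a finite field; Steiner 2-design; graph decomposition; divisibility conditions; $q$-integer.

\medskip\noindent{\bf Mathematics Subject Classification (2020):} 05B05, 05B25, 11A05.
}

\section{Introduction}

This note originates from the paper \cite{BNW}, in which Buratti, Naki\'c and Wassermann introduced graph decompositions over a finite field. Much of that paper is devoted to difference methods and explicit examples. Our subject is its main general theorem, the necessary condition announced as new in its introduction: a $2$-$(v,k,1)$ design over $\F_q$ requires $v\equiv1$ or $k\pmod{k(k-1)}$ \cite[Theorem 6.1]{BNW}. The same is true, more strongly, of any classic $2$-$([v]_q,[k]_q,1)$ design \cite[Proposition 6.2]{BNW}.

The case $k=3$ was known earlier, and the first non-trivial example, with $(v,k,q)=(13,3,2)$, was found in \cite{BEOVW}. The congruence has gained in importance since then. By the existence theorem of Keevash, Sah and Sawhney \cite{KSS}, it is also sufficient when $v$ is large enough in terms of $k$ and $q$.

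The difficulty in proving its necessity lies in the implication
\begin{equation}\label{crux}
[k]_q \mbox{ divides } [v]_q[v-1]_q \quad\Longrightarrow\quad k \mbox{ divides } v \mbox{ or } v-1.
\end{equation}
The proof in \cite{BNW} quotes the formula $\gcd([m]_q,[n]_q)=[\gcd(m,n)]_q$ and uses it to split $[k]_q$ into two coprime factors. This leads to the equation
$$(q-1)(q^k-1)=(q^{\gcd(k,v)}-1)(q^{\gcd(k,v-1)}-1),$$
which is then solved, in two cases, by reduction modulo a power of $q$.

One can also derive (\ref{crux}) from Zsigmondy's theorem \cite{Z}. For $q,k\geq2$ it provides a prime modulo which $q$ has order $k$, unless $(q,k)=(2,6)$, or $k=2$ and $q+1$ is a power of $2$. This route relies on a much deeper result and leaves the exceptions to be treated separately. For other uses of primitive divisors and cyclotomic factorizations in the study of designs over finite fields, see \cite{HL} and \cite{ACRW}.

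Our proof starts from the textbook argument that $q^m-1$ divides $q^n-1$ only if $m$ divides $n$: reduce $n$ modulo $m$ and compare sizes (see, e.g., the chapter on Wedderburn's theorem in \cite{AZ}). That argument does not settle (\ref{crux}), because a product of two reduced factors may still exceed $[k]_q$. We add one step. The larger factor $[b]_q$ is traded for its complement $[k-b]_q$, which preserves the divisibility and brings the product below $[k]_q$. We have not seen this step used for the problem, although so elementary a device may well have occurred in other settings.

After fixing the notation in Section 2, we carry out this step in Section 3 and deduce both forms of the theorem in Section 4. None of the results cited above is used in these proofs. In Section 5 we recover the two other statements of \cite{BNW} that depend on (\ref{crux}), which concern cycles and paths.

\section{Notation and basic definitions}

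We always assume that $q$, $k$, $v$ are integers with $q\geq2$ and $v\geq k\geq2$. Only when the field $\F_q$ is involved does $q$ have to be a prime power. For $n\geq0$, the {\it $q$-integer} $[n]_q$ is
$$[n]_q=\sum_{i=0}^{n-1}q^i=\frac{q^n-1}{q-1}.$$
Thus $0=[0]_q<[1]_q<[2]_q<\cdots$ and $[n]_q<q^n$. Cutting the sum $[x+y]_q$ after its first $x$ terms gives
\begin{equation}\label{split}
[x+y]_q=[x]_q+q^x[y]_q \qquad (x,y\geq0).
\end{equation}

A {\it classic $2$-$(V,K,1)$ design}, or {\it Steiner $2$-design}, consists of a set of $V$ points and a family $\B$ of $K$-subsets of it, the {\it blocks}, such that each pair of distinct points lies in exactly one block.

The points of PG$(\F_q^v)$ are the $[v]_q$ one-dimensional subspaces of $\F_q^v$. A {\it $2$-$(v,k,1)$ design over $\F_q$}, or {\it $2$-$(v,k,1)_q$ design}, is a classic $2$-$([v]_q,[k]_q,1)$ design on these points in which each block is the set of points of a $k$-dimensional subspace of $\F_q^v$.

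Following \cite{BNW}, a {\it $2$-$(v,C_k,1)_q$ design} is a family $\B$ of cycles whose edge sets partition that of the complete graph on the points of PG$(\F_q^v)$, the vertices of each cycle being the $[k]_q$ points of a $k$-dimensional subspace of $\F_q^v$. With paths in place of cycles one has a {\it $2$-$(v,P_k,1)_q$ design}.

\section{Products of two $q$-integers}

All the arithmetic we need is in the next statement, which contains (\ref{crux}) as a special case.

\begin{prop}\label{product}
Let $m\geq1$ and $a,b\geq0$ be integers. If $[m]_q$ divides $[a]_q[b]_q$, then $m$ divides $a$ or $b$.
\end{prop}

\begin{proof}
By (\ref{split}) we have $[x+m]_q\equiv[x]_q\pmod{[m]_q}$. So we may reduce $a$ and $b$ modulo $m$ and assume, by symmetry, that $0\leq a\leq b<m$. Again by (\ref{split}),
$$[m]_q=[m-b]_q+q^{m-b}[b]_q.$$
Multiplying this identity by $[a]_q$ shows that $[m]_q$ divides $[a]_q[m-b]_q$. The same identity gives the last inequality in
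$$0\;\leq\;[a]_q[m-b]_q\;\leq\;[b]_q\,q^{m-b}\;<\;[m]_q.$$
Hence $[a]_q[m-b]_q=0$. Since $b<m$, this means that $a=0$.
\end{proof}

For instance, take $q=2$, $m=6$ and $(a,b)=(15,16)$, which reduces to $(3,4)$. The size of $[3]_2[4]_2=105$ does not prevent it from being a multiple of $[6]_2=63$. But if it were one, then so would be $[3]_2[2]_2=21$, which is too small.

The analogous statement for polynomials in an indeterminate $q$ holds for any number of factors, as one sees by evaluating at a primitive $m$-th root of unity (compare \cite[Section 3.3]{BS}). That observation cannot replace the proof above, because our hypothesis concerns a single integer $q$. Indeed, $[6]_2=[2]_2[2]_2[3]_2$ shows that Proposition \ref{product} is false for three factors.

\section{Admissible Steiner 2-designs over a finite field}

We now come to the theorem of Buratti, Naki\'c and Wassermann.

\begin{thm}[{\cite[Theorem 6.1]{BNW}}]\label{main}
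If there is a $2$-$(v,k,1)_q$ design, then $v\equiv1$ or $k\pmod{k(k-1)}$.
\end{thm}

By definition, such a design is a classic $2$-$([v]_q,[k]_q,1)$ design. It is therefore enough to prove the stronger form, in which the blocks are arbitrary sets.

\begin{prop}[{\cite[Proposition 6.2]{BNW}}]\label{classic}
Let $q\geq2$ be any integer. If there is a classic $2$-$([v]_q,[k]_q,1)$ design, then $v\equiv1$ or $k\pmod{k(k-1)}$.
\end{prop}

\begin{proof}
The $r$ blocks through a point partition the other $[v]_q-1=q[v-1]_q$ points into sets of size $[k]_q-1=q[k-1]_q$. This and a count of the incident point-block pairs give
\begin{equation}\label{count}
r\,[k-1]_q=[v-1]_q\qquad\mbox{and}\qquad |\B|\,[k]_q=[v]_q\,r.
\end{equation}
In particular, $[k-1]_q$ divides $[v-1]_q[v-1]_q$, and $[k]_q$ divides $[v]_q[v-1]_q$. By Proposition \ref{product}, $k-1$ divides $v-1$, and $k$ divides $v$ or $v-1$.

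So both $v-1$ and $v-k$ are multiples of $k-1$, and one of them, say $n$, is also a multiple of $k$. Then $\frac{n}{k(k-1)}=\frac{n}{k-1}-\frac{n}{k}$ is an integer, as required.
\end{proof}

No further restriction can be extracted from (\ref{count}). Indeed, suppose that $v\equiv1$ or $k\pmod{k(k-1)}$ and put $N=[v]_q[v-1]_q$. By (\ref{split}), $[k-1]_q$ divides $[v-1]_q$ and $[k]_q$ divides $N$. So the value of $r$ prescribed by (\ref{count}) is an integer. Since $[k]_q-q[k-1]_q=1$, the prescribed value of $|\B|$ is
$$\frac{N}{[k]_q[k-1]_q}=\frac{N}{[k-1]_q}-q\,\frac{N}{[k]_q},$$
which is an integer as well.

\section{Admissible cycle and path decompositions over a finite field}

The complete graph on the points of PG$(\F_q^v)$ has $\frac12q[v]_q[v-1]_q$ edges. Thus a count of edges leads once more to Proposition \ref{product}. We combine it with the parity arguments of \cite{BNW}, beginning with cycles.

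\begin{prop}[{\cite[Proposition 7.1]{BNW}}]
If there is a $2$-$(v,C_k,1)_q$ design, then $v\equiv0$ or $1\pmod k$. If in addition $q$ is odd, then $v\equiv1\pmod k$ for $k$ even, and $v\equiv1$ or $k\pmod{2k}$ for $k$ odd.
\end{prop}

\begin{proof}
Each cycle has $[k]_q$ edges, so $2|\B|[k]_q=q[v]_q[v-1]_q$. As $[k]_q\equiv1\pmod q$, it follows that $[k]_q$ divides $[v]_q[v-1]_q$. Proposition \ref{product} now gives $v\equiv0$ or $1\pmod k$.

A graph that decomposes into cycles has even degrees, so $[v]_q$ is odd. If $q$ is odd, then $[v]_q\equiv v\pmod2$, and so $v$ is odd. For $k$ even this excludes $v\equiv0\pmod k$. For $k$ odd it leaves only $1$ and $k$ among the residues $0,1,k,k+1$ modulo $2k$.
\end{proof}

For paths, the role of $k$ is taken by $k-1$.

\begin{prop}[{\cite[Proposition 8.1]{BNW}}]
If there is a $2$-$(v,P_k,1)_q$ design, then $q$ is odd and $v\equiv0$ or $1\pmod{k-1}$. If in addition $k$ is odd, then $v\equiv0$ or $1\pmod{2(k-1)}$.
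\end{prop}

\begin{proof}
Each path has $[k]_q-1=q[k-1]_q$ edges, so $2|\B|[k-1]_q=[v]_q[v-1]_q$. For $q$ even the right-hand side would be odd, hence $q$ is odd. By Proposition \ref{product} we can write $\{v,v-1\}=\{(k-1)t,w\}$ with $t$ and $w$ positive integers, which proves the first congruence. Then
$$2|\B|=[w]_q\sum_{i=0}^{t-1}q^{(k-1)i}\equiv wt\pmod2.$$
If $k$ is odd, then $(k-1)t$ is even and its neighbour $w$ is odd. Therefore $t$ is even, which proves the second congruence.
\end{proof}

\section*{Conclusion}

Apart from parity, the admissibility conditions of \cite{BNW} for cliques, cycles and paths all come from Proposition \ref{product}. For $t$-designs over $\F_q$ with $t>2$, the divisibility conditions involve products of up to $t$ consecutive $q$-integers. The example at the end of Section 3 shows that the proposition does not extend to arbitrary longer products. It would be interesting to know whether an equally short comparison of sizes can handle those conditions.

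\begin{thebibliography}{9}

\bibitem{AZ}
M. Aigner and G. M. Ziegler, {\it Proofs from THE BOOK}, 6th ed., Springer, Berlin, 2018.

\bibitem{ACRW}
F. Arias, J. de la Cruz, J. Rosenthal and W. Willems, On $q$-analog Steiner systems of rank metric codes, arXiv:1709.00598.

\bibitem{BS}
S. C. Billey and J. P. Swanson, Cyclotomic generating functions, arXiv:2305.07620.

\bibitem{BEOVW}
M. Braun, T. Etzion, P. R. J. \"Osterg{\aa}rd, A. Vardy and A. Wassermann, Existence of $q$-analogs of Steiner systems, {\it Forum Math. Pi} {\bf 4} (2016), e7.

\bibitem{BNW}
M. Buratti, A. Naki\'c and A. Wassermann, Graph decompositions in projective geometries, arXiv:1907.03194.

\bibitem{HL}
D. R. Hawtin and J. Lansdown, The non-existence of block-transitive subspace designs, arXiv:2102.05142.

\bibitem{KSS}
P. Keevash, A. Sah and M. Sawhney, The existence of subspace designs, arXiv:2212.00870.

\bibitem{Z}
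K. Zsigmondy, Zur Theorie der Potenzreste, {\it Monatsh. Math. Phys.} {\bf 3} (1892), 265--284.

\end{thebibliography}

\end{document}
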